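# A short proof of the rigidity of automorphic Galois representations over CM fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of A'Campo's theorem on the vanishing of adjoint Bloch–Kato Selmer groups over CM fields, including the local–global compatibility at $p$ that it requires. That compatibility is needed only up to a bounded power of $p$, and only in cohomological degrees $\ge q_0$. In this form it follows from Lieberman's trick and a short induction.

## 1. Introduction

CM fields may be totally real. We call $\rho$ *generic* at $v$ if there is no nonzero map of Weil–Deligne representations $\mathrm{WD}(\rho|_{G_v})\to \mathrm{WD}(\rho|_{G_v})(1)$. The terms *decomposed generic* and *enormous* are as in [ACC].

**Theorem** (A'Campo [A]). *Let $F\subset L$ be CM fields, $E/\mathbf Q_p$ a finite extension, and $\rho:G_F\to \mathrm{GL}_n(E)$ a continuous representation. Let $\Pi$ be a cohomological cuspidal automorphic representation of $\mathrm{GL}_n(\mathbf A_L)$. Let $S$ be a finite conjugation-stable set of places of $L$, containing those above $p\infty$, outside which $\Pi$ is unramified. Let $S_p=S_{\rm cris}\sqcup S_{\rm ss}$ be a conjugation-stable partition of the $p$-adic places. Assume:*

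* *(a) $p\nmid 2n$.*
* *(b) $\rho|_{G_L}\otimes\overline{\mathbf Q}_p\cong r_\iota(\Pi)$ for some $\iota:\overline{\mathbf Q}_p\cong\mathbf C$.*
* *(c) $\bar\rho|_{G_L}$ is absolutely irreducible and decomposed generic, $\zeta_p\notin L$, and $\bar\rho(G_{L(\zeta_p)})$ is enormous.*
* *(d) $\rho|_{G_L}$ is generic at the finite places of $S\setminus S_p$.*
* *(e) For $v\in S_{\rm cris}$, $\Pi_v$ is unramified. For $v\in S_{\rm ss}$, $\rho|_{G_{L_v}}$ is de Rham and is generic over every finite extension of $L_v$.*

*Then $H^1_g(G_{F,\Sigma},\mathrm{ad}\,\rho)=0$ for every finite set $\Sigma$ of places of $F$ containing those above $p\infty$ and those where $\rho$ ramifies. Moreover $\rho|_{G_{L_v}}$ is crystalline for all $v\in S_{\rm cris}$.*

### Previous work

The proof in [A] has two parts. The first is a semistable local–global compatibility theorem for torsion classes, which extends the degree shifting of [ACC] using ideas of Caraiani, Newton and Scholze. The second is Calegari–Geraghty patching [CG], with Allen's smoothness theorem [Al] used to remove nilpotent ideals.

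Caraiani–Newton [CN] and Hevesi [H1] later proved sharper compatibility theorems by combining degree shifting with $P$-ordinary Hida theory. A'Campo–Hevesi–Thorne–Whitmore [AHTW2] prove Selmer vanishing without residual hypotheses, using [AHTW1] and [H2]. They also streamline the commutative algebra of [A]. These later works obtain stronger results with more machinery.

### What is new

The theorem is not new; the proof is. We use no result of [A], [CN], [H1], [H2], [AHTW1] or [AHTW2]. Nor do we quote any compatibility at $p$ for non-self-dual representations. There are two main simplifications.

1. **Bounded $p$-torsion is harmless.** An element of the centre of the Siegel Levi defines an endomorphism of the boundary torus bundle. It isolates the piece we need in the Leray spectral sequence, up to a power of $p$ independent of the level (Lemma 1). This is Lieberman's trick, familiar for abelian schemes. It replaces the formality lemma, the integral splittings of Weyl modules, and the comparison of two spectral sequences in [A].
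2. **Low degrees are irrelevant.** The localised patched complex lives in degrees $\ge q_0$, and degree shifting reaches all of these directly. This removes the second half of degree shifting, which uses Poincaré duality, dual weights and a dual maximal ideal.

We also need no determinant laws, no ultrafilters, and no structure theory of local deformation rings. As in [NT2], tangent spaces are bounded using Liu's theorem and the Bloch–Kato formulae. The descending induction in Proposition 2 originates in [ACC], and raising the level at auxiliary $p$-adic places is Scholze's idea (see [CN]). Lemma 7 is essentially A'Campo's, in the form given in [AHTW2], with a shorter last step.

Hypothesis (e) does not assume genericity at $S_{\rm cris}$. It is needed, because crystalline deformations see only $H^1_f$ and not $H^1_g$. We prove it in Corollary 5; it also follows from [H1].

## 2. Reductions and standard inputs

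If $n=1$, the crystallinity is classical. A class in $H^1_g$ is then an everywhere unramified homomorphism $G_F\to E$, hence zero. So assume $n\ge2$.

We enlarge $E$ freely and write $\mathcal O$ for its ring of integers. Frobenius elements are geometric, and $\rho^\perp=\rho^{c,\vee}(1-2n)$.

### Base change and twisting

Restriction to an open subgroup is injective on $H^1(-,\mathrm{ad}\,\rho)$ and preserves $H^1_g$. Twisting does not change $\mathrm{ad}\,\rho$. We may therefore replace $F$ and $L$ by one extension in which $S_{\rm cris}$ splits completely, and twist by crystalline characters. We claim that we can arrange the following, where $e=[F^+:\mathbf Q]$ and $\lambda$ is the weight of $\Pi$.

* **(R1)** $F=L$ contains an imaginary quadratic field $F_0$ in which $p$ splits, and $e\ge 8[F_v:\mathbf Q_p]$ for all $v\mid p$. Conditions (a)–(c) hold.
* **(R2)** $\rho$ is generic at every finite place outside $S_{\rm cris}$. The representation $\Pi_v$ is unramified for $v\in S_{\rm cris}$ and Iwahori-spherical for $v\in S_{\rm ss}$.
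* **(R3)** $\bar\rho\oplus\bar\rho^\perp$ is decomposed generic, and $\bar\rho\not\cong\bar\rho^\perp$.
* **(R4)** $\lambda_{\tau,1}+\lambda_{\tau c,1}\le0$ for all $\tau$.

An unramified local component of $\Pi$ has a Whittaker model, so no two of its Satake parameters have ratio $q_v$. By compatibility away from $p$ up to semisimplification [V], $\rho|_{G_L}$ is therefore generic outside $S$.

Let $\ell$ be a decomposed generic prime for $\bar\rho|_{G_L}$. By [CHT, Lemma 4.1.2] there is a totally real soluble Galois extension $L_1/L^+$ with the following properties:

* it is linearly disjoint from the Galois closure of the field cut out by $\bar\rho|_{G_L}$ and $\zeta_p$;
* it splits completely above $\ell$ and below $S\setminus S_{\rm ss}$;
* its completions below $S_{\rm ss}$ kill the action of inertia on the Weil–Deligne parameters of the $\Pi_v$.

Adjoin to $LL_1$ four imaginary quadratic fields, each split at $\ell$ and below $S$, and each ramified at a new prime. Soluble base change ([AC]; see [ACC, §6.5]) to the resulting field gives (R1) and (R2).

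Next twist by a Dirichlet character $\chi$, of conductor prime to $p\ell$, such that $\chi(\ell)$ has large order prime to $p$. One exists modulo $(\ell^k-1)/(\ell-1)$ for any large prime $k$. Above $\ell$, this multiplies the ratios between Frobenius eigenvalues of $\bar\rho$ and of $\bar\rho^\perp$ by $\bar\chi(\ell)^{\pm2}$. These ratios then avoid $1,\ell^{\pm1}$, which gives (R3).

Finally, replace $\rho$ by $\rho(s)$ for a large multiple $s$ of $p-1$. This gives (R4).

From now on $\rho$ takes values in $\mathrm{GL}_n(\mathcal O)$. We let $S$ be the set of places of $F$ above a large finite set of primes. This set contains $p$, another prime, the primes below $\Sigma$, and those where $F$ or $\Pi$ ramifies.

### Notation

We follow [ACC, §2]. Put
$$d=n^2e,\qquad q_0=n(n-1)e/2,\qquad l_0=ne-1 .$$
Let $K\subset \mathrm{GL}_n(\widehat{\mathcal O}_F)$ be maximal outside $S$ and at $S_{\rm cris}$, and Iwahori at $S_{\rm ss}$. At the other places of $S$, take principal congruence subgroups so deep that $\Pi^K\neq0$ and all levels below are neat.

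An *auxiliary level* is an open subgroup $K'=\prod K'_w\subset K$ that differs from $K$ only at a finite set $Q$ of places outside $S$, whose residue characteristics split in $F_0$. We then put $S'=S\cup Q\cup Q^c$.

The locally symmetric space $X_{K'}$ has dimension $d-1$. Let $V_\lambda$ be the usual $\mathcal O$-lattice of highest weight $\lambda$. Let $\mathbf T^{S'}$ be the spherical Hecke algebra over $\mathcal O$, with Hecke polynomials $P_w(X)$, and let $\mathfrak m$ be the maximal ideal attached to $\bar\rho$.

Let $\widetilde G=U(n,n)_{/F^+}$, with Siegel parabolic $P=G\ltimes U$. Here $G=\mathrm{Res}_{F/F^+}\mathrm{GL}_n$, and $U$ is abelian of dimension $n^2$. Objects attached to $\widetilde G$ carry a tilde. The unnormalised Satake map $\mathcal S$ satisfies
$$\mathcal S(\widetilde P_w)=P_w\,P_w^\perp ,$$
where $P_w^\perp$ is monic with roots $q_w^{2n-1}/\alpha$, for $\alpha$ running over the roots of $P_{w^c}$. Hecke operators for $\widetilde G$ act on the cohomology of $X_{K'}$ through $\mathcal S$. Put $\widetilde{\mathfrak m}=\mathcal S^{-1}(\mathfrak m)$.

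### Automorphic inputs

In (B) and (C), $\widetilde K$ is a good subgroup, hyperspecial outside $S'$, with $\widetilde K\cap P=(\widetilde K\cap G)\ltimes(\widetilde K\cap U)$. The lattice $\widetilde V$ has highest weight $\tilde\lambda$.

**(A)** [ACC, Theorem 2.4.10 and its proof] The space $H^*(X_K,V_\lambda)_{\mathfrak m}[1/p]$ is cuspidal, hence a semisimple Hecke module. It lies in degrees $[q_0,q_0+l_0]$, and $\Pi$ contributes to it.

**(B)** [CS, Theorem 1.1 and the remarks after it; ACC, Theorem 2.4.2] Under (R1) and (R3), $H^d(\widetilde X_{\widetilde K},\widetilde V)_{\widetilde{\mathfrak m}}$ is torsion-free. It surjects, by restriction, onto the localised $H^d$ of the Siegel stratum of the Borel–Serre boundary.

**(C)** [ACC, Theorem 2.4.11 and its proof, Theorem 2.3.3] Suppose that none of the Kostant weights $w\cdot\tilde\lambda$, $w\in W^P$, is the weight of a cuspidal representation of $G$. Then $H^d(\widetilde X_{\widetilde K},\widetilde V)_{\widetilde{\mathfrak m}}[1/p]$ is cuspidal. Each $\tilde\pi$ contributing to it has a $2n$-dimensional Galois representation $r(\tilde\pi)$, with Frobenius polynomials $\widetilde P_w$ for $w\notin S'$. At $v\mid p$, the representation $r(\tilde\pi)$ is de Rham. Its Hodge–Tate weights are determined by the components of $\tilde\lambda$ at $v$, and its Frobenius-semisimplified Weil–Deligne representation is the Tate-normalised parameter of $\tilde\pi_v$.

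The remaining inputs are stated where they are used: $p$-adic Hodge theory in §4, and Taylor–Wiles primes in §5.

## 3. Degree shifting

Fix $v\mid p$, lying above a place $\bar v$ of $F^+$. Write $V_\lambda=W\otimes V^{\bar v}$, where $W$ is the factor at $v$ and $v^c$.

**The weight.** Choose an embedding $\tau_0:F^+\to E$ not inducing $\bar v$. Let $\Phi$ be the set of the other embeddings not inducing $\bar v$. By (R1),
$$n^2|\Phi|\ \ge\ d-n^2e/4\ \ge\ d-q_0 . \tag{1}$$
If $\tau$ induces $\bar v$, let $\tilde\tau$ be its extension inducing $v$, and put
$$\tilde\lambda_\tau=(-\lambda_{\tilde\tau c,n},\dots,-\lambda_{\tilde\tau c,1},\lambda_{\tilde\tau,1},\dots,\lambda_{\tilde\tau,n}).$$
This is dominant by (R4). Put $\tilde\lambda_\tau=0$ for $\tau\in\Phi$, and $\tilde\lambda_{\tau_0}=(M,0,\dots,0)$ with $M$ large.

The hypothesis of (C) holds. Indeed, if $\mu$ is the weight of a cuspidal representation, then $\sum_i(\mu_{\tilde\tau,i}+\mu_{\tilde\tau c,i})$ is independent of $\tau$, because the central character is algebraic. For $\mu=w\cdot\tilde\lambda$ this sum is $\pm M+O_n(1)$ at $\tau_0$, and $O_n(1)$ on $\Phi$.

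We have $\widetilde V[1/p]^U=W\otimes W_0$, where $W_0$ comes from $\tau_0$. Write $\mathfrak u=\mathrm{Lie}\,U\otimes_{\mathbf Q}E=\bigoplus_\tau\mathfrak u_\tau$. For $1\le j\le d-q_0$, fix a $G(\mathcal O_{F^+}\otimes\mathbf Z_p)$-stable lattice
$$\Lambda_j\subset W_0\otimes\textstyle\bigwedge^j\big(\bigoplus_{\tau\in\Phi}\mathfrak u_\tau^*\big).$$
It is nonzero by (1), and the factor of the group at $\bar v$ acts trivially on it.

**The levels.** Let $K'$ be an auxiliary level. Let $K(m)\subset K'$ consist of the elements that are $\equiv1 \bmod p^m$ at the $p$-adic places not above $\bar v$. Thus $K(0)=K'$. For $m\ge1$, let $\widetilde K(m)$ be:

* hyperspecial outside $S'$;
* hyperspecial or Iwahori at $\bar v$, according as $v\in S_{\rm cris}$ or $v\in S_{\rm ss}$;
* $\{g\equiv\left(\begin{smallmatrix}1&*\\0&1\end{smallmatrix}\right)\bmod p^m\}$ at the other $p$-adic places;
* the product of $K'_{\bar w}$ and a deep principal congruence subgroup at each remaining place $\bar w$.

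Then $\widetilde K(m)\cap P=K(m)\ltimes K_U$, where $K_U$ is an $\mathcal O_{F^+}$-module. Its $p$-part is $U_0=U(\mathcal O_{F^+}\otimes\mathbf Z_p)$, independently of $K'$ and $m$.

**The Hecke algebra.** Let $\mathcal H$ be the profinite completion of $\widetilde{\mathbf T}^{S'}$. It acts on every Hecke module that is finitely generated over $\mathcal O$.

If $v\in S_{\rm cris}$, we also allow an *enlarged* $\mathcal H$, used only for Corollary 5. Before completing, we adjoin the coefficients of $\Theta(X)=p^\nu\widetilde P_v(X)$. Here $\nu$ is fixed so that $p^\nu g$ preserves $\widetilde V$ for all $g$ in the double cosets occurring in $\widetilde P_v$, and likewise for $W$ and $\mathcal S(\widetilde P_v)$. These coefficients act on integral cohomology through the commutative Hecke algebra of the monoid of lattice-preserving pairs $(g,p^k)$.

This section applies to both versions of $\mathcal H$. Put
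$$\widetilde H_m=H^d(\widetilde X_{\widetilde K(m)},\widetilde V)_{\widetilde{\mathfrak m}},\qquad J=\bigcap_{m\ge1}\mathrm{Ann}_{\mathcal H}\widetilde H_m .$$

**Lemma 1.** *There is $c\ge1$, independent of $K'$ and of $m\ge1$, such that $p^cJ$ kills $H^{d-j}(X_{K(m)},W\otimes\Lambda_j)_{\mathfrak m}$ for $1\le j\le d-q_0$.*

*Proof.* Let $Y$ be the locally symmetric space of $P$ of level $K(m)\ltimes K_U$. It is open and closed in the Siegel stratum, and it is a bundle of $d$-dimensional tori over $X=X_{K(m)}$. Its Leray spectral sequence is
$$E_2^{i,b}=H^i(X,H^b)\Rightarrow H^{i+b}(Y,\widetilde V),\qquad H^b:=H^b(U_0,\widetilde V).$$
The finitely generated $\mathcal O$-modules $H^b$ do not depend on $K'$ or $m$. The spaces $H^b[1/p]$ are the cohomology of the Lie algebra complex $\bigwedge^\bullet\mathfrak u^*\otimes\widetilde V$.

*Step 1: an endomorphism.* For $a\in 1+p\mathcal O_{F^+}$, let $z=\mathrm{diag}(a1_n,a^{-1}1_n)\in \widetilde G(F^+)$. Conjugation by $z$ is trivial on $G$ and multiplies $U$ by $a^2$. It therefore defines a self-map of $Y$ over $X$. Together with the action of $z$ on $\widetilde V$, this gives an endomorphism $\kappa$ of the spectral sequence. On the coefficients $H^b$, it is the natural action of $z^{-1}$.

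The element $z$ acts on the Lie algebra complex through finitely many characters $\prod_\tau\tau(a)^{k_\tau}$. It acts on $\mathfrak u_\tau^*$ by $\tau(a)^{-2}$, and $\widetilde V[1/p]^U$ is the part of $\widetilde V[1/p]$ where every $k_\tau$ is maximal. Consider the characters for which $k_\tau$ is maximal for all $\tau\notin\Phi$, and $\sum_{\tau\in\Phi}k_\tau=-2j$. The corresponding summand of the complex is $(W\otimes\Lambda_j)[1/p]$, placed in the single degree $j$.

By Zariski density, we can choose $a$ so that the distinct characters in the complex take distinct values. The projector onto this summand is then a polynomial in $\kappa$. Clearing denominators and killing torsion, we obtain $\eta\in\mathcal O[\kappa]$, an integer $c_0\ge1$, and equivariant maps
$$W\otimes\Lambda_j\xrightarrow{\ \alpha\ }H^j\xrightarrow{\ \beta\ }W\otimes\Lambda_j$$
such that
$$\beta\alpha=p^{c_0},\qquad \eta=\alpha\beta\ \text{ on }H^j,\qquad \eta=0\ \text{ on }H^b\text{ for }b\ne j .$$
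None of these depends on $K'$ or $m$.

*Step 2: Hecke equivariance.* By the Iwasawa decomposition, each of our spherical double cosets has coset representatives $g$ in $P$. It therefore acts on $H^*(Y,\widetilde V)$, compatibly with restriction from $\widetilde X$, through correspondences of torus bundles. So it acts on the spectral sequence.

On the rational cohomology of the fibres, $U$ acts trivially, and each representative $g$ contributes the action of its image in $G$. Summing over $g$ is the definition of $\mathcal S$ (compare [NT1, §2.2]). Hence $\beta:E_2^{i,j}\to H^i(X,W\otimes\Lambda_j)$ is Hecke-equivariant. Indeed, this amounts to an identity between maps of local systems on the correspondences. The target is torsion-free, so the identity can be checked after inverting $p$. The same argument applies to the scaled operators at $\bar v$.

*Step 3: conclusion.* Put $i=d-j$. Let $B_\infty\subset Z_\infty\subset E_2^{i,j}$ be the eventual boundaries and the permanent cycles. The operator $\eta$ kills every row except the $j$-th. So on each page it maps that row into the kernel of the outgoing differential, and it kills the image of the incoming one. At most $d$ pages have nonzero differentials. Therefore
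$$\eta^dE_2^{i,j}\subset Z_\infty,\qquad \eta^dB_\infty=0 .$$
Applying $\beta$ gives
$$p^{c_0(d+1)}H^i(X,W\otimes\Lambda_j)\subset\beta Z_\infty,\qquad p^{c_0d}\,\beta B_\infty=0.$$
Finally, $\beta Z_\infty/\beta B_\infty$ is a quotient of $E_\infty^{i,j}$. By (B), its localisation at $\widetilde{\mathfrak m}$ is a subquotient of $\widetilde H_m$, so $J$ kills it. The localisation at $\mathfrak m$ is a summand of the localisation at $\widetilde{\mathfrak m}$. Thus $c=c_0(2d+1)$ works for this $j$, and we take the maximum over $j$. ∎

**Proposition 2.** *There is $\delta$, independent of the auxiliary level $K'$, such that $(pJ)^\delta$ kills $H^i(X_{K'},V_\lambda)_{\mathfrak m}$ for all $i\ge q_0$.*

*Proof.* Let $\Lambda$ be any continuous representation of the $p$-adic factors of $K(m)$ away from $\bar v$, on a finite free module over $\mathcal O$ or over some $\mathcal O/p^k$. Write $H^i(m,\Lambda)=H^i(X_{K(m)},W\otimes\Lambda)_{\mathfrak m}$. We show by descending induction on $i\ge q_0$ that a single power of $pJ$ kills $H^i(m,\Lambda)$ for all $K'$, all $m\ge0$ and all $\Lambda$. The proposition is the case $m=0$, $\Lambda=V^{\bar v}$.

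These groups vanish for $i\ge d$. Let $q_0\le i<d$, and suppose that $(pJ)^\delta$ works in all degrees $>i$. By passing to inverse limits, we may assume that $\Lambda$ is free over $\mathcal O/p^k$.

Put $j=d-i$. Choose $m'>m$ so that $K(m')$ acts trivially on $\Lambda$ and on $\Lambda_j/p^k$. Since $\Lambda_j\ne0$, every operator that kills the middle term of the exact sequence
$$H^i(m',\Lambda_j)\to H^i(m',\Lambda_j/p^k)\to H^{i+1}(m',\Lambda_j)$$
also kills $H^i(m',\Lambda)$. By Lemma 1 and the induction hypothesis, $(pJ)^{c+\delta}$ does so.

The group $\Gamma=K(m)/K(m')$ acts freely on $X_{K(m')}$. So the cochain complex at level $m'$ is perfect over $(\mathcal O/p^k)[\Gamma]$, and the trace identifies its derived coinvariants with the cochain complex at level $m$. This gives a Hecke-equivariant spectral sequence
$$H_a\big(\Gamma,H^{b}(m',\Lambda)\big)\Rightarrow H^{b-a}(m,\Lambda).$$
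Only the terms with $i\le b<d$ contribute to $H^i(m,\Lambda)$. Hence $(pJ)^{d(c+\delta)}$ kills it. ∎

## 4. Consequences at $p$

Fix $h$ such that, for every $v\mid p$, the Hodge–Tate weights at $v$ attached by (C) to the weight $\tilde\lambda$ of §3 lie in $[-h,h]$. It depends only on $\lambda$.

An *$h$-lattice* is a stable lattice in a semistable representation of $G_{F_v}$ with Hodge–Tate weights in $[-h,h]$. A finite $G_{F_v}$-module is *$h$-semistable* if it is a quotient of an $h$-lattice. This class is closed under subobjects, quotients and finite direct sums. Write $q_v=p^f$.

**Lemma 3.** *Let $\mathcal L$ be a stable lattice in a $p$-adic representation of $G_{F_v}$. Suppose that for each $k$ there is an $h$-lattice $\mathcal L_k$ and an equivariant surjection $\mathcal L_k\to\mathcal L/p^k$.*

1. *Then $\mathcal L$ is an $h$-lattice. It is crystalline if all the $\mathcal L_k$ are.*
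2. *In the crystalline case, suppose that a commutative ring $\mathcal H$ acts compatibly on all these Galois modules. Let $\Theta\in\mathcal H[X]$. If $\Theta(\varphi^f)$ kills every $D_{\rm cris}(\mathcal L_k[1/p])$, then it kills $D_{\rm cris}(\mathcal L[1/p])$.*

*Proof.* Part 1 is the main theorem of Liu [L].

For part 2, make a Tate twist and rescale $\Theta$, so that the covariant Kisin modules are effective of height $\le2h$. Let $M(-)$ be Fontaine's exact functor to étale $\varphi$-modules. The Kisin module $\mathfrak M(\mathcal L)\subset M(\mathcal L)$ is functorial, and $\mathfrak M(\mathcal L)/u$ is a $\varphi$-stable lattice in $D_{\rm cris}(\mathcal L[1/p])$ [K].

Put $\vartheta=\Theta(\varphi^f)$, and let $\mathfrak N_k$ be the image of $\mathfrak M(\mathcal L_k)$ in $M(\mathcal L)/p^k$. By hypothesis, $\vartheta\mathfrak N_k\subset u\mathfrak N_k$.

By [L, Theorem 2.4.2] there is a constant $c_1$, depending only on $F_v$ and $h$, with the following property: $p^{c_1}$ times any map between the Galois representations of two torsion Kisin modules of height $\le 2h$ comes from a map of Kisin modules. Apply this to the identity map. It shows that each of $\mathfrak N_k$ and $\mathfrak M(\mathcal L)/p^k$ contains $p^{c_1}$ times the other. Hence $p^{2c_1}\vartheta$ kills $\mathfrak M(\mathcal L)/(u,p^k)$ for every $k$, and so $\vartheta$ kills $\mathfrak M(\mathcal L)/u$. ∎

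**Lemma 4.** *Let $A$ be a local $\mathcal O$-algebra of finite cardinality, and let $\mathcal H\to A$ be a continuous homomorphism killing $J$. Let $\rho_A:G_{F,S'}\to \mathrm{GL}_n(A)$ be a lift of $\bar\rho$ such that $\rho_A\oplus\rho_A^\perp$ has Frobenius polynomials $\widetilde P_w$.*

*Then $A^n$ is an $\mathcal H[G_{F_v}]$-quotient of an $h$-lattice. If $\mathcal H$ is enlarged, the lattice can be taken crystalline, with $\Theta(\varphi^f)=0$ on its $D_{\rm cris}$.*

*Proof.* By compactness, $\mathcal H\to A$ factors through the image $\widetilde A$ of $\mathcal H$ in $\mathrm{End}(\bigoplus_{m\le m_0}\widetilde H_m)$, for some $m_0$. By (B) and (C), $\widetilde A$ embeds in a finite product $\prod_{\tilde\pi}\overline{\mathbf Q}_p$. By Chebotarev's theorem, the trace of $\tilde r=\prod r(\tilde\pi)$ takes values in $\widetilde A$ and maps to the trace of $\rho_A\oplus\rho_A^\perp$.

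Let $\mathcal L=\tilde r(\widetilde A[G_F])$, with $G_F$ acting by left multiplication. It is a finitely generated $\mathcal O$-submodule of $\bigoplus r(\tilde\pi)^{2n}$. Each $\tilde\pi_v$ is Iwahori-spherical, so $\mathcal L$ is an $h$-lattice by (C). In the enlarged case each $\tilde\pi_v$ is unramified. Then $\mathcal L$ is crystalline, and $\Theta(\varphi^f)=0$ by (C) and Cayley–Hamilton.

Suppose that $x\in\widetilde A[G_F]$ and $\tilde r(x)=0$. Then $\mathrm{tr}(\rho_A\oplus\rho_A^\perp)(xg)=0$ for all $g\in G_F$. By (R3), Burnside's theorem and Nakayama's lemma, $A[G_F]$ surjects onto $M_n(A)\times M_n(A)$. Hence $\rho_A(x)=0$.

So $\rho_A$ induces a map $\mathcal L\to M_n(A)$. Evaluating on the finitely many vectors of $A^n$ exhibits $A^n$ as a quotient of a sum of copies of $\mathcal L$. ∎

**Corollary 5.** *At every $v\mid p$, $\rho$ is semistable with Hodge–Tate weights in $[-h,h]$. At $v\in S_{\rm cris}$ it is crystalline and generic.*

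*Proof.* Take $K'=K$, and use the enlarged $\mathcal H$ if $v\in S_{\rm cris}$. By (A) and Proposition 2, the character $\mathcal H\to\mathcal O$ given by $\Pi$ kills $J$. Apply Lemma 4 to each $A=\mathcal O/p^k$, and then apply Lemma 3. This proves everything except genericity. For $v\in S_{\rm cris}$, it also shows that each eigenvalue $\gamma$ of $\varphi^f$ on $D_{\rm cris}(\rho|_{G_{F_v}})$ is a root of $P_vP_v^\perp$, evaluated on $\Pi$.

For any multiple $s\ge0$ of $p-1$, the twist $\rho(s)$ also satisfies (R1)–(R4). This twist multiplies $\gamma$ and the roots of $P_v$ by $q_v^{-s}$, and the roots of $P_v^\perp$ by $q_v^{s}$. So either $P_v(\gamma)=0$, or $P_v^\perp(\gamma q_v^{-2s})=0$ for all such $s$. The latter is impossible.

Thus every $\gamma$ is a Satake parameter of $\Pi_v$. No two of these have ratio $q_v$, so $\rho$ is generic at $v$. ∎

This proves the last assertion of the theorem. It also shows that $\rho$ is generic at every place of $S$.

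For $w\in S$, let $R_w^\square$ be the universal lifting ring of $\bar\rho|_{G_{F_w}}$. Put $R_w=R^\square_w$ if $w\nmid p$. If $w\mid p$, let $R_w$ be the quotient of $R_w^\square$ by the intersection of the open ideals modulo which the universal lift is $h$-semistable. These ideals are closed under finite intersection. By compactness, the universal lift is then $h$-semistable over every finite quotient of $R_w$.

**Lemma 6.** *The tangent space of $R_w[1/p]$ at $\rho$ has dimension at most $n^2$ if $w\nmid p$, and at most $n^2+[F_w:\mathbf Q_p]\,n(n-1)/2$ if $w\mid p$.*

*Proof.* After scaling, a tangent vector is a map $R_w\to\mathcal O[\varepsilon]$, where $\varepsilon^2=0$. It is given by a cocycle with values in $\mathrm{ad}\,\rho$. If $w\mid p$, Lemma 3 shows that the class of this cocycle lies in $H^1_g$.

By local duality, genericity gives $H^1=H^1_f$ for $w\nmid p$, and $H^1_g=H^1_f$ for $w\mid p$ ([BK, §3], [Al, §1.2]). Put $h^0=\dim H^0(F_w,\mathrm{ad}\,\rho)$. The coboundaries have dimension $n^2-h^0$. If $w\nmid p$, then $\dim H^1_f=h^0$. If $w\mid p$, then
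$$\dim H^1_f=h^0+\dim D_{\rm dR}(\mathrm{ad}\,\rho)/\mathrm{Fil}^0\le h^0+[F_w:\mathbf Q_p]\,n(n-1)/2$$
by [BK, Corollary 3.8.4]. ∎

## 5. Patching

### Commutative algebra

**Lemma 7.** *Let $\widehat S=E[[z_1,\dots,z_r]]\to\widehat B$ be a local map of complete Noetherian local $E$-algebras with residue field $E$. Let $D$ be a perfect complex over $\widehat S$, with an $\widehat S$-algebra map $\widehat B\to\mathrm{End}_{\mathbf D(\widehat S)}(D)$. Let $\mathfrak b\subset\widehat B$ be a proper ideal. Assume:*

1. *$H^*(D\otimes^{\mathbf L}_{\widehat S}E)$ is nonzero, lies in degrees $[q_0,q_0+l_0]$, and is killed by $\mathfrak m_{\widehat B}$;*
2. *$\mathfrak b$ acts nilpotently on $H^i(D)$ for $i\ge q_0$;*
3. *$R=\widehat B/\mathfrak b$ has embedding dimension at most $r-l_0$.*

*Then the $z_i$ generate $\mathfrak m_R$.*

*Proof.* Take $D$ minimal, so that it lies in degrees $[q_0,q_0+l_0]$. Let $i$ be least with $M:=H^i(D)\ne0$. Then $M$ embeds in $\mathrm{coker}(D^{i-1}\to D^i)$, which has projective dimension at most $i-q_0$. By the Auslander–Buchsbaum formula, the associated primes of $M$ in $\widehat S$ have height at most $i-q_0$.

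Since $M$ is finite over $\widehat S$, it has the same dimension over $\widehat S$ and over $\widehat B$. Its support lies in $\mathrm{Spec}\,R$. Therefore
$$r-l_0\ \ge\ \mathrm{edim}\,R\ \ge\ \dim R\ \ge\ \dim M\ \ge\ r-(i-q_0)\ \ge\ r-l_0 .$$
So $R$ is a power series ring over $E$, the support of $M$ is all of $\mathrm{Spec}\,R$, and $i$ is the top degree. In particular $M/(z)M=H^i(D\otimes^{\mathbf L} E)$, and hence $\mathfrak m_{\widehat B}M=(z)M$.

Suppose that the $z_i$ do not generate $\mathfrak m_R$. Then they do not span $\mathfrak m_R/\mathfrak m_R^2$, so there is a surjection $R\to E[[y]]$ sending every $z_i$ into $(y^2)$. The module $M'=M\otimes_{\widehat B}E[[y]]$ has full support and satisfies $yM'\subset y^2M'$. Nakayama's lemma gives $yM'=0$, a contradiction. ∎

### Taylor–Wiles data

We use the standard construction, with no local conditions imposed at $S$. Put $\mathcal T=\mathcal O[[y_1,\dots,y_{n^2|S|-1}]]$ and $Q_0=\emptyset$.

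There are integers $t$ and $\delta'$, and for each $N\ge1$ a set $Q_N$ of $t$ Taylor–Wiles places, such that (D1)–(D3) below hold. Each $w\in Q_N$ has $q_w\equiv1\bmod p^N$ and residue characteristic split in $F_0$, and $\bar\rho(\mathrm{Frob}_w)$ has distinct eigenvalues. Let $\Delta_N=\prod_{w\in Q_N}(k(w)^\times\otimes\mathbf Z_p)^n$, and let $R_N$ be the universal deformation ring of $\bar\rho$ for $G_{F,S\cup Q_N}$.

* **(D1)** $R_N$ is an $\mathcal O[\Delta_N]$-algebra with $R_N\otimes_{\mathcal O[\Delta_N]}\mathcal O=R_0$. The $S$-framed ring $R_N\widehat\otimes\,\mathcal T$ is a quotient of $(\widehat\bigotimes_{w\in S}R_w^\square)[[X_1,\dots,X_g]]$ as an algebra over the local lifting rings, where $g=nt-n^2e$.
* **(D2)** For the usual auxiliary level $K_1(Q_N)$, there is a Hecke-stable summand $C_N$ of $R\Gamma(X_{K_1(Q_N)},V_\lambda)_{\mathfrak m}$, perfect over $\mathcal O[\Delta_N]$, with a Hecke-equivariant isomorphism
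$$C_N\otimes^{\mathbf L}_{\mathcal O[\Delta_N]}\mathcal O\cong C_0:=R\Gamma(X_K,V_\lambda)_{\mathfrak m}.$$
* **(D3)** For $N\geq 0$, let $T_N$ be the image of $\mathbf T^{S'}[\Delta_N]$ in $\mathrm{End}_{\mathbf D(\mathcal O[\Delta_N])}(C_N)$. There is an ideal $I_N$ with $I_N^{\delta'}=0$, and an $\mathcal O[\Delta_N]$-algebra map $R_N\to T_N/I_N$ whose Frobenius polynomials are the $P_w$.

Statement (D1) is the result on Taylor–Wiles data at the end of [ACC, §6.2]; it uses (a) and the enormous image. Statement (D3) follows from Scholze's construction and compatibility away from $p$ [ACC, Theorems 2.3.7 and 3.1.1], as in [ACC, §6.5].

Statement (D2) is [ACC, Lemma 6.5.9]. Its proof is local at $Q_N$, and the standing assumptions on $p$ in that section are unnecessary. To see this, it suffices to compare Iwahori and spherical level at one place $w\in Q_N$, with coefficients over the residue field $\mathbf F$ of $\mathcal O$. The Iwahori Hecke algebra is then $\mathbf F[\mathbf Z^n\rtimes S_n]$, and the spherical one is $\mathbf F[\mathbf Z^n]^{S_n}$. Pullback and trace satisfy
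$$\mathrm{res}\circ\mathrm{tr}=\sum_{\sigma\in S_n}\sigma,\qquad \mathrm{tr}\circ x\circ\mathrm{res}=\sum_{\sigma\in S_n}\sigma(x)\quad\text{for }x\in\mathbf F[\mathbf Z^n].$$
The Frobenius eigenvalues are distinct. So we can choose $x$ whose $S_n$-translates act on the localised cohomology as the orthogonal idempotents indexed by their orderings. Then $\mathrm{tr}$ and $x\circ\mathrm{res}$ are inverse isomorphisms between the image of $x$ and the cohomology at spherical level.

### Proof of the theorem

**Step 1: finite level.** Choose surjections $\mathbf Z_p^{nt}\to\Delta_N$, and put
$$S_\infty=\mathcal T[[\mathbf Z_p^{nt}]]=\mathcal O[[z_1,\dots,z_r]],\qquad r=n^2|S|-1+nt,$$
where $(z)$ is the augmentation ideal. Write $R_N^\square$, $T_N^\square$, $C_N^\square$ for the completed tensor products with $\mathcal T$. To identify $R_N^\square$ with the framed ring, choose universal lifts over the $R_N$ that reduce to one fixed lift over $R_0$, which in turn specialises to $\rho$.

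Choose a surjection $\mathcal P=\mathcal O[[x_1,\dots,x_s]]\to(\widehat\bigotimes R_w^\square)[[X_1,\dots,X_g]]$. Let $\mathfrak j$ be the kernel of the induced map from $\mathcal P$ to
$$R_\infty=\big(\textstyle\widehat\bigotimes_{w\in S}R_w\big)[[X_1,\dots,X_g]].$$
Put $B=\mathcal P\widehat\otimes S_\infty=\mathcal O[[x,z]]$.

By (D1) there is an $S_\infty$-algebra map $B\to R_N^\square$ whose restriction to $\mathcal P$ is surjective. Choose $f_{N,i}\in\mathfrak m_{\mathcal P}$ with the same image as $z_i$, and put
$$\mathfrak b_N=(\mathfrak j,\ z_1-f_{N,1},\dots,z_r-f_{N,r})\subset B.$$
Since $B$ is a power series ring over $S_\infty$, the map $B\to T_N^\square/I_N$ lifts to an $S_\infty$-algebra map $B\to T_N^\square$. In this way $B$ acts on $C_N^\square$ in the derived category.

For $v\mid p$, let $J_v$ be the ideal $J$ of §3 for the level $K_1(Q_N)$ and the non-enlarged $\mathcal H$. By Lemma 4, the Galois representation over every finite quotient of $T_N^\square/(I_N,J_v)$ is $h$-semistable at $v$. So $\mathfrak b_N$ maps into the ideal of $T_N^\square$ generated by $I_N$ and the $J_v$. By Proposition 2 and (D3), there is $\delta_1$, independent of $N$, such that
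$$(p\mathfrak b_N)^{\delta_1}H^i(C_N^\square)=0\qquad\text{for } i\ge q_0.$$

Let $\mathfrak n$ be the maximal ideal of $S_\infty$. The Tor spectral sequence over $\mathcal T[\Delta_N]$ builds $H^i(C_N^\square/\mathfrak n^k)$ from the groups $H^b(C_N^\square)$ with $i\le b<d$. Hence, for all $k$,
$$(p\mathfrak b_N)^{d\delta_1}H^i(C_N^\square/\mathfrak n^k)=0\qquad\text{for } i\ge q_0.\tag{2}$$

**Step 2: the limit.** Represent each $C_N$ by a minimal free complex, with a basis lifting a fixed basis of $C_0$. For fixed $k$ and $N\ge k$, the complex $C_N^\square/\mathfrak n^k$ is free over $S_\infty/\mathfrak n^k$. There are only finitely many possibilities for each of the following:

* its differentials, and the action of $B$ on it in $\mathbf D(S_\infty/\mathfrak n^k)$;
* the elements $f_{N,i}$ modulo $\mathfrak m_{\mathcal P}^k$;
* the surjection $B\to R_N^\square\to R_0/\mathfrak m_{R_0}^k$.

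Pass to a subsequence along which, for each $k$, these data are eventually constant. In the limit we obtain:

* a bounded complex $C_\infty$ of finite free $S_\infty$-modules, with $C_\infty/(z)=C_0$;
* an $S_\infty$-algebra map $B\to\mathrm{End}_{\mathbf D(S_\infty)}(C_\infty)=\varprojlim_k\mathrm{End}_{\mathbf D(S_\infty/\mathfrak n^k)}(C_\infty/\mathfrak n^k)$;
* elements $f_i\in\mathfrak m_{\mathcal P}$, and an ideal $\mathfrak b=(\mathfrak j,z_1-f_1,\dots,z_r-f_r)$ with $B/\mathfrak b\cong R_\infty$;
* a surjection $\pi:B\to R_0$ that kills every $z_i$ and every $f_i$.

They have three properties.

(i) The ideal $p\mathfrak b$ acts nilpotently on $H^i(C_\infty)=\varprojlim_k H^i(C_\infty/\mathfrak n^k)$ for $i\ge q_0$. This follows from (2).

(ii) The ring $B$ acts on $H^*(C_0)[1/p]$ through $\pi$ and the map $R_0\to T_0[1/p]$. Indeed $T_0[1/p]$ is reduced by (A), so each $I_N$ maps to zero in it. The corresponding statement therefore holds for each $N$, and it passes to the limit.

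(iii) If a homomorphism from $R_0$ to $\mathcal O$ or $\mathcal O[\varepsilon]$ classifies an $h$-lattice at each $v\mid p$, then it kills $\pi(\mathfrak b)$. Indeed it kills the image of $\mathfrak j$ for each $N$, by the definition of the $R_v$.

**Step 3: localisation at $\rho$.** Let $\mathfrak p$ be the kernel of the map $B\to R_0\to\mathcal O$ given by $\rho$. It contains $(z)$. It contains $\mathfrak b$ by (iii) and Corollary 5. Let $\widehat B$ be the completion of $B_{\mathfrak p}$, and let $\widehat S=E[[z]]$ be the completed localisation of $S_\infty$ at $(z)$.

The ring $B$ acts on $C_\infty$ through a finite $S_\infty$-algebra. After tensoring with $\widehat S$, this algebra becomes a product of complete local rings. Let $D$ be the summand of $C_\infty\otimes\widehat S$ corresponding to $\mathfrak p$. It carries an action of $\widehat B$.

We check the hypotheses of Lemma 7. The cohomology of $D\otimes^{\mathbf L}E$ is $H^*(C_0)[1/p]_{\mathfrak p}$, so hypothesis 1 follows from (ii) and (A). Hypothesis 2 follows from (i). By Lemma 6, the embedding dimension of $\widehat B/\mathfrak b\widehat B$ is at most
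$$n^2|S|+n(n-1)e+g\ =\ n^2|S|+nt-ne\ =\ r-l_0,$$
which is hypothesis 3. We conclude that
$$\mathfrak m_{\widehat B}=(\mathfrak b,z_1,\dots,z_r)\widehat B .\tag{3}$$

**Step 4: the Selmer group.** Let $\xi$ be a cocycle representing a class in $H^1_g(G_{F,S},\mathrm{ad}\,\rho)$, scaled to take values in $M_n(\mathcal O)$. At each $v\mid p$, the representation $(1+\varepsilon\xi)\rho$ is a de Rham extension of semistable representations. It is therefore semistable [Be, §6], and so it is an $h$-lattice.

Let $\psi:R_0\to\mathcal O[\varepsilon]$ classify it. By (iii), $\psi\pi$ kills $\mathfrak b$ and the $z_i$. By (3), the induced map $\widehat B\to E[\varepsilon]$ kills the maximal ideal. Since $\pi$ is surjective, $\psi$ takes values in $\mathcal O$. Thus the deformation is trivial, and $\xi$ is a coboundary.

Hence $H^1_g(G_{F,S},\mathrm{ad}\,\rho)=0$. With Corollary 5 and the reductions of §2, this proves the theorem. ∎

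## References

Numbering varies slightly between versions of [ACC]; we follow the numbering used in [A].

* [A] L. A'Campo, *Rigidity of automorphic Galois representations over CM fields*, IMRN (2024); arXiv:2202.14022.
* [AC] J. Arthur, L. Clozel, *Simple algebras, base change, and the advanced theory of the trace formula*, Ann. of Math. Studies 120 (1989).
* [ACC] P. Allen, F. Calegari, A. Caraiani, T. Gee, D. Helm, B. Le Hung, J. Newton, P. Scholze, R. Taylor, J. Thorne, *Potential automorphy over CM fields*, Ann. of Math. 197 (2023).
* [AHTW1] L. A'Campo, B. Hevesi, J. Thorne, D. Whitmore, *Local-global compatibility of automorphic Galois representations over CM fields at $p$*, arXiv:2607.11763.
* [AHTW2] L. A'Campo, B. Hevesi, J. Thorne, D. Whitmore, *Adjoint Bloch–Kato Selmer groups of regular algebraic automorphic Galois representations*, arXiv:2607.11769.
* [Al] P. Allen, *Deformations of polarized automorphic Galois representations and adjoint Selmer groups*, Duke Math. J. 165 (2016).
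* [Be] L. Berger, *Représentations $p$-adiques et équations différentielles*, Invent. Math. 148 (2002).
* [BK] S. Bloch, K. Kato, *$L$-functions and Tamagawa numbers of motives*, The Grothendieck Festschrift I (1990).
* [CG] F. Calegari, D. Geraghty, *Modularity lifting beyond the Taylor–Wiles method*, Invent. Math. 211 (2018).
* [CHT] L. Clozel, M. Harris, R. Taylor, *Automorphy for some $l$-adic lifts of automorphic mod $l$ Galois representations*, Publ. Math. IHÉS 108 (2008).
* [CN] A. Caraiani, J. Newton, *On the modularity of elliptic curves over imaginary quadratic fields*, arXiv:2301.10509.
* [CS] A. Caraiani, P. Scholze, *On the generic part of the cohomology of non-compact unitary Shimura varieties*, Ann. of Math. 199 (2024).
* [H1] B. Hevesi, *Ordinary parts and local-global compatibility at $\ell=p$*, arXiv:2311.13514.
* [H2] B. Hevesi, *Local-global compatibility at $p\ne\ell$ for torsion automorphic forms*, arXiv:2606.31698.
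* [K] M. Kisin, *Crystalline representations and $F$-crystals*, Progr. Math. 253 (2006).
* [L] T. Liu, *Torsion $p$-adic Galois representations and a conjecture of Fontaine*, Ann. Sci. ÉNS 40 (2007).
* [NT1] J. Newton, J. Thorne, *Torsion Galois representations over CM fields and Hecke algebras in the derived category*, Forum Math. Sigma 4 (2016).
* [NT2] J. Newton, J. Thorne, *Adjoint Selmer groups of automorphic Galois representations of unitary type*, J. Eur. Math. Soc. 25 (2023).
* [V] I. Varma, *Local-global compatibility for regular algebraic cuspidal automorphic representations when $\ell\ne p$*, Forum Math. Sigma 12 (2024).
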